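\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mP}{\mathfrak{P}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{conj}[prop]{Conjecture}

\begin{document}

\title[Lattices, means and asymptotic Fermat]{Lattices, means and\\
the asymptotic Fermat's Last Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas, Kraus and Siksek proved a conjecture of Kraus on elliptic curves
with a single bad prime, and deduced the asymptotic Fermat's Last Theorem
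for a class of fields that includes all the $\Q(\zeta_{2^r})^+$.
We give short proofs of their main theorems. The theorem on elliptic curves
follows, under a weaker class number hypothesis, by reducing one sublattice
of the Tate module modulo $\ell$. The bound on $S$-units needed for the
Fermat equation is an immediate consequence. We also obtain that bound
directly from the arithmetic-geometric mean, with no use of elliptic curves
or Diophantine approximation.
\end{abstract}
\maketitle

\section{Introduction}

For a number field $K$ with ring of integers $\OO_K$, and a prime $p$,
consider the equation
\begin{equation}\label{eqn:Fermat}
a^p+b^p+c^p=0, \qquad a,b,c \in \OO_K.
\end{equation}
One says that \emph{asymptotic FLT} holds over $K$ if \eqref{eqn:Fermat}
forces $abc=0$ as soon as $p$ exceeds some constant $B_K$, and that
\emph{effective asymptotic FLT} holds if such a constant can be computed.
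Freitas and Siksek \cite{FS} showed that for totally real $K$ it is enough to
bound suitably the valuations of the solutions to an $S$-unit equation.
\c{S}eng\"un and Siksek \cite{SS} extended this criterion, conditionally, to
other fields. In \cite{FKS}, Freitas, Kraus and Siksek verified the criterion
under a hypothesis on the narrow class group. Our purpose is to give simpler
proofs of their main results, Theorems 1, 2 and 3 of \cite{FKS}.

\subsection*{The conjecture of Kraus}
Write $\Cl^+(K)$ for the narrow class group of $K$, $h_K^+$ for its order,
and $h_K$ for the class number. For a finite prime $\fq$ of $K$ put
\[
C_\fq=\Cl^+(K)/\langle [\fq] \rangle .
\]

\begin{thm}\label{thm:Kraus}
Let $K$ be a number field and $\ell$ a prime number. Assume that
\begin{enumerate}
\item[(i)] $K$ contains the $\ell$-th roots of unity;
\item[(ii)] only one prime $\lambda$ of $K$ divides $\ell$;
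\item[(iii)] $\#C_\lambda$ is coprime to $\ell(\ell-1)$.
\end{enumerate}
If an elliptic curve $E/K$ has potentially multiplicative reduction at
$\lambda$ and good reduction at all other primes, then $E$ has no
$K$-rational $\ell$-isogeny.
\end{thm}

Theorem 1 of \cite{FKS} is the same statement with $h_K^+$ in place of its
divisor $\#C_\lambda$, and so is contained in Theorem~\ref{thm:Kraus}.
The case $\ell=2$ includes the conjecture made by Kraus in \cite{Kraus}.
The original proof rests on the theory of $p$-extensions and on Serre's open
image theorem. The simplest earlier proof we know of is in a later note
\cite{FKS2} by the same authors. It constructs a semistable twist of $E$,
determines the shape of its mod $\ell^n$ representation by induction on $n$,
and then produces torsion points on a sequence of isogenous curves.

The proof in Section~\ref{sec:Kraus} needs neither the twist, nor that
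induction, nor the auxiliary curves. Following an idea of Ribet \cite{Ribet},
we change the lattice in the Tate module. The class number hypothesis then
has to be applied only to a single representation over $\F_\ell$.

\subsection*{Asymptotic FLT}
For fields that are not totally real, the next two theorems depend, as they
do in \cite{FKS}, on two standard conjectures. These are recalled in
Section~\ref{sec:criteria}.

\begin{thm}[{\cite[Theorem 2]{FKS}}]\label{thm:main}
Let $K$ be a number field such that
\begin{enumerate}
\item[(a)] $2\OO_K=\mP^{[K:\Q]}$ for a prime $\mP$ of $K$;
\item[(b)] $\#C_\mP$ is odd.
\end{enumerate}
If $K$ is totally real, then it satisfies asymptotic FLT, and it satisfies
effective asymptotic FLT provided that every elliptic curve over $K$ with
full $2$-torsion is modular. If $K$ is not totally real, then it satisfies
asymptotic FLT provided that Conjectures~\ref{conj:Serre} and~\ref{conj:ES}
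hold over $K$.
\end{thm}

In \cite{FKS}, hypothesis (b) asks that the order of $[\mP]$ in $\Cl^+(K)$
be divisible by the $2$-part of $h_K^+$. This is the same condition, since
$\#C_\mP$ is $h_K^+$ divided by that order.

A \emph{$2$-extension} is a finite Galois extension of $2$-power degree.

\begin{thm}[{\cite[Theorem 3]{FKS}}]\label{thm:main2}
Suppose that $K$ satisfies \textup{(a)} and \textup{(b)}, and that
\begin{enumerate}
\item[(c)] $h_K$ is odd.
\end{enumerate}
Then the conclusions of Theorem~\ref{thm:main} hold with $K$ replaced by any
$2$-extension $K'$ of $K$ that is unramified at all places, finite or
infinite, other than $\mP$.
\end{thm}

For instance one may take $K=\Q$ and $K'=\Q(\zeta_{2^r})^+$. Elliptic curves
over these fields are modular \cite{Thorne}, so the conclusion is effective.

Because Theorem~\ref{thm:Kraus} is proved directly in terms of $C_\lambda$,
it yields Theorem~\ref{thm:main} in a few lines. The passage to the narrow
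Hilbert $2$-class field made in \cite{FKS}, and the group theory supporting
it, become unnecessary. In Section~\ref{sec:main} we also prove the required
$S$-unit bound independently of Theorem~\ref{thm:Kraus}. That proof refines
an argument of \cite[Section 9]{FKS}: the finiteness theorem for $S$-unit
equations used there is replaced by the triangle inequality.

We use no result of \cite{FKS} or \cite{FKS2}. Like those papers, we quote
the earlier criteria of \cite{FS} and \cite{SS} to pass from $S$-units to the
Fermat equation. Section~\ref{sec:compare} describes what our arguments owe
to previous work.

\section{Class fields and Tate modules}\label{sec:facts}
We record the three textbook facts from which Theorem~\ref{thm:Kraus} will be
deduced. Write $G_K=\Gal(\overline{K}/K)$. Let $\fq$ be a finite prime of $K$
and $D_\fq \subset G_K$ a decomposition group at $\fq$. Let $E/K$ be an
elliptic curve, and $T \cong \Z_\ell^2$ its $\ell$-adic Tate module.

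\begin{enumerate}
\item[(F1)] \emph{Class field theory} \cite[Chapter VI, \S\S 6--7]{Neukirch}.
The largest abelian extension of $K$ in which no finite prime ramifies and
$\fq$ splits completely has Galois group isomorphic to $C_\fq$. In
particular, a continuous character of $G_K$ that is trivial on $D_\fq$ and
unramified at the other finite primes has order dividing $\#C_\fq$.

\item[(F2)] \emph{Good reduction}
\cite[Proposition VII.4.1 and Section V.2]{SilvermanI}.
If $\fq \nmid \ell$ and $E$ has good reduction at $\fq$, then $T$ is
unramified at $\fq$. For $m \ge 1$, the determinant of $1-\Frob_\fq^m$ on $T$
is the number of points of the reduced curve over the degree $m$ extension of
$\OO_K/\fq$. In particular it is non-zero.

\item[(F3)] \emph{The Tate curve} \cite[Sections V.3 and V.5]{SilvermanII}.
If $E$ has potentially multiplicative reduction at $\fq$, then over $K_\fq$
it is the twist of a Tate curve by a character
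$\eta : D_\fq \rightarrow \{\pm 1\}$, possibly trivial. Hence $T$ has a
$D_\fq$-stable submodule $L$ with $T/L \cong \Z_\ell$, such that $D_\fq$ acts
on $L$ by $\eta\chi$ and on $T/L$ by $\eta$. Here $\chi$ is the $\ell$-adic
cyclotomic character.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:Kraus}}\label{sec:Kraus}
Suppose that $E$ is a counterexample. Write $D=D_\lambda$, and let
$L \subset T$ and $\eta$ be given by (F3) at $\lambda$. By (ii) and (F2), $T$
is unramified at every finite prime other than $\lambda$. The idea is to find
a lattice in $T$ on whose reduction $D$ acts by scalars but $G_K$ does not.

\smallskip

\noindent\textbf{Step 1: $L$ is not $G_K$-stable.}
Otherwise $G_K$ acts on $T/L$ by a character whose square is trivial on $D$.
By (F1) this character has finite order, say $m$. Then $1-\Frob_\fq^m$ kills
$T/L$ for any prime $\fq \ne \lambda$, so its determinant on $T$ is zero.
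This contradicts (F2).

\smallskip

\noindent\textbf{Step 2: the lattice.}
For $n \ge 0$ let $T_n=L+\ell^n T$. Then $T_0=T$, the lattice
$T_{n+1}=L+\ell T_n$ has index $\ell$ in $T_n$, and $\bigcap T_n=L$.
By Step 1 there is a least $n \ge 0$ such that $T_{n+1}$ is not $G_K$-stable.
The group $G_K$ acts on the $\F_\ell$-plane $V=T_n/\ell T_n$, and the line
\[
W=T_{n+1}/\ell T_n
\]
is stable under $D$ but not under $G_K$. On the other hand, $V$ contains the
$G_K$-stable line
\[
W'=\begin{cases}
\text{the kernel of the $\ell$-isogeny, in $V=E[\ell]$} & \text{if $n=0$},\\
\ell T_{n-1}/\ell T_n & \text{if $n \ge 1$}.
\end{cases}
\]
Thus $W' \ne W$ and $V=W' \oplus W$. Now $W$ is a quotient of $L$, and
$W' \cong V/W$ is a subquotient of $T/L$, as $D$-modules. Since
$\chi \equiv 1 \pmod{\ell}$ by (i), the group $D$ acts on both lines by
$\eta$. So $D$ acts on $V$ by scalars.

\smallskip

\noindent\textbf{Step 3: the contradiction.}
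In a basis adapted to $V=W' \oplus W$, an element $\sigma \in G_K$ acts by a
scalar multiple of a unique matrix of the form
\[
\begin{pmatrix} \alpha(\sigma) & \beta(\sigma)\\ 0 & 1 \end{pmatrix},
\qquad \alpha(\sigma) \in \F_\ell^\times, \quad \beta(\sigma) \in \F_\ell .
\]
This matrix is multiplicative in $\sigma$. It is the identity on $D$, and on
the inertia groups of the finite primes other than $\lambda$. By (F1) and
(iii), the character $\alpha$ is trivial. Therefore $\beta$ is an additive
character, and for the same reason $\beta=0$. Hence $W$ is $G_K$-stable,
which is a contradiction. \qed

\section{Criteria for Asymptotic FLT}\label{sec:criteria}
The criterion of \c{S}eng\"un and Siksek assumes the following two
conjectures. We shall not work with them directly, and refer to
\cite[Sections 2--4]{SS} for the terminology. The determinant condition in
the first is stated as in \cite[Section 4]{FKS}.

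\begin{conj}\label{conj:Serre}
Let $p$ be a prime unramified in $K$. Suppose that
$\overline{\rho} : G_K \rightarrow \GL_2(\overline{\F}_p)$ is continuous,
odd, irreducible and finite flat at the primes above $p$, that its
determinant is the mod $p$ cyclotomic character, and that its Serre conductor
is $\cN$. Then some mod $p$ eigenform over $K$ of weight $2$ and level $\cN$
has Hecke eigenvalue $\Tr \overline{\rho}(\Frob_\fq)$ at every
$\fq \nmid p\cN$.
\end{conj}

\begin{conj}\label{conj:ES}
Suppose that a non-trivial, new, complex eigenform over $K$ of weight $2$ and
level $\cN$ has Hecke eigenvalues $a_\fq \in \Z$, and put
$n_\fq=1+\Norm(\fq)-a_\fq$. Then either some elliptic curve over $K$ of
conductor $\cN$ has $n_\fq$ points modulo every $\fq \nmid \cN$, or $K$ is
totally complex and some fake elliptic curve over $K$ of conductor $\cN^2$
has $n_\fq^2$ points modulo every $\fq \nmid \cN$.
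\end{conj}

Suppose that $K$ has a single prime $\mP$ above $2$, and put $S=\{\mP\}$.
The group $\OO_S^\times$ of $S$-units consists of the elements of $K^\times$
with valuation zero at all other finite primes. The next statement is a
special case of \cite[Theorem 3]{FS} for totally real fields, and of
\cite[Theorem 1.1]{SS} for the others. For the effectivity see the first
remark after \cite[Theorem 3]{FS}.

\begin{thm}[Freitas--Siksek, \c{S}eng\"un--Siksek]\label{thm:crit}
Let $2$ be totally ramified in the number field $K$. Assume that all
$x$, $y \in \OO_S^\times$ with $x+y=1$ satisfy
\begin{equation}\label{eqn:bound}
\max\{\lvert \ord_\mP(x) \rvert, \lvert \ord_\mP(y) \rvert\}
\le 4\ord_\mP(2).
\end{equation}
Then the conclusions of Theorem~\ref{thm:main} hold for $K$.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
In view of Theorem~\ref{thm:crit}, we need only prove the following.

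\begin{prop}\label{prop:bound}
Suppose that $K$ has a single prime $\mP$ above $2$, and that $\#C_\mP$ is
odd. Then \eqref{eqn:bound} holds for all $x$, $y \in \OO_S^\times$ with
$x+y=1$.
\end{prop}

\begin{proof}
Write $v=\ord_\mP$ and $e=v(2)$. Suppose that the left-hand side of
\eqref{eqn:bound} equals $n>4e$. As $x+y=1$, the pair $(v(x),v(y))$ is one of
$(n,0)$, $(0,n)$, $(-n,-n)$. Let $(t,u)$ be $(x,y)$, $(y,x)$ or $(1/x,-y/x)$
respectively. Then
\begin{equation}\label{eqn:tu}
t+u=1, \qquad u \in \OO_K^\times, \qquad t\OO_K=\mP^n, \qquad n>4e.
\end{equation}
The Legendre curve $Y^2=X(X-1)(X-t)$ has a $K$-rational $2$-isogeny. Its
discriminant is $16t^2u^2$, so it has good reduction away from $\mP$. Its
$j$-invariant $2^8(1-tu)^3/(tu)^2$ has valuation $8e-2n<0$, so it has
potentially multiplicative reduction at $\mP$. This contradicts
Theorem~\ref{thm:Kraus} with $\ell=2$.
\end{proof}

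\subsection*{A proof by the arithmetic-geometric mean}
Theorem~\ref{thm:main} is now proved. We give a second way of ruling out
\eqref{eqn:tu}, which a reader interested only in the Fermat equation may use
in place of (F2), (F3) and Section~\ref{sec:Kraus}. First note that
\begin{equation}\label{eqn:square}
\text{every $w \in \OO_K^\times$ with $v(w-1)>4e$ is the square of a unit.}
\end{equation}
Indeed, $w$ is a square in $K_\mP$ by Hensel's lemma, and $K(\sqrt{w})/K$ is
unramified at the odd primes because $w$ is a unit. As $\#C_\mP$ is odd,
(F1) shows that this extension is trivial.

Say that a pair $(a,b)$ of units of $\OO_K$ has \emph{level} $n$ if
$(a^2-b^2)\OO_K=\mP^n$. By \eqref{eqn:tu} and \eqref{eqn:square},
$(1,\sqrt{u})$ is a pair of level greater than $4e$.

\smallskip

\noindent\textbf{Claim:} if $(a,b)$ has level $n>4e$ then, after replacing
$b$ by $-b$ if necessary,
\[
a'=\frac{a+b}{2}, \qquad b'=\sqrt{ab}
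\]
are units of $\OO_K$, and $(a',b')$ has level $2n-4e>n$.

\smallskip

The integers $a-b$ and $a+b$ divide $a^2-b^2$, so each generates a power of
$\mP$. Choose the sign of $b$ so that $v(a-b) \ge n/2>e$. Then
$a+b=(a-b)+2b$ has valuation $e$. Hence $a'$ is a unit and $v(a-b)=n-e$.
It follows that
\[
a'^2-ab=\left(\frac{a-b}{2}\right)^2
\]
generates $\mP^{2n-4e}$. Applying \eqref{eqn:square} to $w=ab/a'^2$ shows
that $ab$ is the square of a unit, and the claim follows.

\smallskip

Repeating the construction gives pairs of arbitrarily large level. Let $M$
bound the absolute values of the members of the first pair in all complex
embeddings of $K$. Changing a sign, or taking an arithmetic or geometric
mean, preserves this bound. So the level $n$ of every pair $(a,b)$ in the
sequence satisfies
\[
2^n \le \lvert \Norm_{K/\Q}(a^2-b^2) \rvert \le (2M^2)^{[K:\Q]},
\]
which is a contradiction. \qed

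\section{Proof of Theorem~\ref{thm:main2}}
We show that $K'$ itself satisfies (a) and (b), so that
Theorem~\ref{thm:main} applies to it. Recall that a proper subgroup of a
finite $2$-group lies in a normal subgroup of index $2$.

If an inertia group at $\mP$ were a proper subgroup of $\Gal(K'/K)$, then
$K'$ would contain a quadratic extension of $K$ unramified at $\mP$, and
therefore at every place. This is excluded by (c). So $\mP$ is totally
ramified in $K'$, and $K'$ satisfies (a). Let $\mP'$ be its prime above $2$.

Suppose that $K'$ fails (b). By (F1) there is a quadratic extension $M/K'$ in
which $\mP'$ splits and no finite prime ramifies. As $K'/K$ is Galois, every
conjugate of $M$ over $K$ is a quadratic extension of $K'$ in which no finite
prime ramifies. The compositum $N$ of these conjugates is thus a
$2$-extension of $K$, unramified at the finite primes other than $\mP$. Since
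$N \supseteq M$ has more than one prime above $\mP$, a decomposition group at
$\mP$ is a proper subgroup of $\Gal(N/K)$. Hence $N$ contains a quadratic
extension of $K$ in which $\mP$ splits, and in which no finite prime
ramifies. By (F1), $\#C_\mP$ is even, contrary to (b) for $K$. \qed

\section{Comparisons}\label{sec:compare}

\subsection*{Theorem~\ref{thm:Kraus}}
The underlying strategy is that of \cite[Section 3]{FKS}: the class number
hypothesis forces the reducibility of $T$ at $\lambda$ to persist globally.
Two further ideas come from \cite{FKS2}. One is to dispose of an off-diagonal
matrix entry by recognising it as an unramified additive character. The other
is to replace Serre's theorem by a point count at a good prime. Changing the
lattice so as to obtain an extension that splits locally but not globally is
the device of Ribet's converse to Herbrand's theorem \cite{Ribet}. For
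related arguments on the generalized Fermat equation see Darmon
\cite[Proposition 3.20]{Darmon}, and Billerey, Chen, Dieulefait and Freitas
\cite[Section 5]{BCDF}.

The saving over \cite{FKS2} comes from working with the single module $V$,
and only up to scalars. The character $\eta$ then cancels, so it never has to
be extended to $G_K$ or removed by a twist. The diagonal entries of the
representation never have to be followed modulo higher powers of $\ell$.
Finally, the whole of $D$ acts on $V$ by scalars, and not merely its inertia
subgroup. This is why $C_\lambda$ can replace $\Cl^+(K)$ at no cost. For
$\ell=2$ that refinement is \cite[Corollary 5.3]{FKS}, where it requires a
separate argument with class fields and the Burnside basis theorem. It is not
treated in \cite{FKS2}.

\subsection*{Theorems~\ref{thm:main} and~\ref{thm:main2}}
The arithmetic-geometric mean goes back to Lagrange and Gauss. In terms of
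$t=1-b^2/a^2$, one step of it is the Landen transformation
$t \mapsto (a-b)^2/(a+b)^2$. This transformation of $S$-unit solutions, its
effect $n \mapsto 2n-4e$ on valuations, and property \eqref{eqn:square} all
appear in \cite[Sections 9 and 10]{FKS}; see also \cite[Section 3]{FKS3}.
Both papers conclude by appealing to the finiteness of the set of solutions,
a theorem of Diophantine approximation. What we add is the observation that
the pairs $(a,b)$ remain integral and bounded in every embedding, which makes
that theorem unnecessary.

The proof of Theorem~\ref{thm:main2} applies Iwasawa's argument
\cite{Iwasawa} twice: to an inertia group, as in \cite{FKS}, and then to a
decomposition group.

\begin{thebibliography}{99}

\bibitem{BCDF}
N.\ Billerey, I.\ Chen, L.\ Dieulefait and N.\ Freitas,
\emph{Legendre descent for generalized Fermat equations},
preprint, 2026, arXiv:2612.35775.

\bibitem{Darmon}
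H.\ Darmon,
\emph{Rigid local systems, Hilbert modular forms, and Fermat's last theorem},
Duke Math.\ J.\ \textbf{102} (2000), 413--449.

\bibitem{FKS}
N.\ Freitas, A.\ Kraus and S.\ Siksek,
\emph{Class field theory, Diophantine analysis and the asymptotic Fermat's
Last Theorem},
Adv.\ Math.\ \textbf{363} (2020), 106964.
Numbering follows arXiv:1902.07798.

\bibitem{FKS2}
N.\ Freitas, A.\ Kraus and S.\ Siksek,
\emph{On asymptotic Fermat over the $\Z_2$-extension of $\Q$},
Ann.\ Math.\ Blaise Pascal \textbf{28} (2021), 1--6; arXiv:1804.02849.

\bibitem{FKS3}
N.\ Freitas, A.\ Kraus and S.\ Siksek,
\emph{Chevalley's class number formula, unit equations and the asymptotic
Fermat's Last Theorem},
arXiv:2003.05791.

\bibitem{FS}
N.\ Freitas and S.\ Siksek,
\emph{The asymptotic Fermat's Last Theorem for five-sixths of real quadratic
fields},
Compos.\ Math.\ \textbf{151} (2015), 1395--1415.

\bibitem{Iwasawa}
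K.\ Iwasawa,
\emph{A note on class numbers of algebraic number fields},
Abh.\ Math.\ Sem.\ Univ.\ Hamburg \textbf{20} (1956), 257--258.

\bibitem{Kraus}
A.\ Kraus,
\emph{Le th\'eor\`eme de Fermat sur certains corps de nombres totalement
r\'eels},
Algebra \& Number Theory \textbf{13} (2019), 301--332.

\bibitem{Neukirch}
J.\ Neukirch,
\emph{Algebraic Number Theory},
Grundlehren der mathematischen Wissenschaften \textbf{322}, Springer, 1999.

\bibitem{Ribet}
K.\ A.\ Ribet,
\emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$},
Invent.\ Math.\ \textbf{34} (1976), 151--162.

\bibitem{SS}
M.\ H.\ \c{S}eng\"un and S.\ Siksek,
\emph{On the asymptotic Fermat's Last Theorem over number fields},
Comment.\ Math.\ Helv.\ \textbf{93} (2018), 359--375.

\bibitem{SilvermanI}
J.\ H.\ Silverman,
\emph{The Arithmetic of Elliptic Curves},
second edition, GTM \textbf{106}, Springer, 2009.

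\bibitem{SilvermanII}
J.\ H.\ Silverman,
\emph{Advanced Topics in the Arithmetic of Elliptic Curves},
GTM \textbf{151}, Springer, 1994.

\bibitem{Thorne}
J.\ A.\ Thorne,
\emph{Elliptic curves over $\Q_\infty$ are modular},
J.\ Eur.\ Math.\ Soc.\ \textbf{21} (2019), 1943--1948.

\end{thebibliography}
\end{document}
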